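\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Causal Propagation and the Rigidity of the\\[4pt] Massless Spin-3/2 Equation}

\vspace{25pt}
{\sc\large Abstract}
\end{center}

A massless spin-3/2 field in flat space admits infinitely many couplings that leave its gauge transformation undeformed. One of them, a Chern-Simons-like coupling to the photon, is known to be acausal in five dimensions. We prove that all of them are acausal, as long as the spin-3/2 equation is of first order. The result holds in every dimension $D\geq4$, for any number of spin-3/2 probes coupled to any collection of free bosonic fields, and to all orders in the latter. Unless the coupling vanishes on the bosonic shell, superluminal characteristics appear in arbitrarily weak backgrounds. This includes the three-derivative electromagnetic vertex, which we put in first-order form. For the Chern-Simons-like coupling we also find the exact characteristic cones in a constant field of rank two for all $D\geq5$, and show that not even higher-derivative terms can make the propagation both causal and stable.

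\section{\sc Introduction}

Soft theorems and factorization require a massless spin-$\frac32$ particle with unsuppressed low-energy couplings to be the gravitino of a supergravity theory~\cite{soft}. They say much less about \emph{Abelian} couplings, by which we mean those that preserve the free transformation $\delta\psi_\mu=\partial_\mu\varepsilon$. In $D=4$ the remaining cubic amplitudes incompatible with supergravity were recently eliminated, by an argument that needs a dynamical graviton~\cite{Trott}. Without gravity, Abelian couplings exist at every order in the fields, and the gauge algebra does not obstruct them. Can any of them propagate causally?

Henneaux and Rahman~\cite{HR} put this question to the two Abelian cubic couplings of a spin-$\frac32$ field to electromagnetism (EM)~\cite{HLGR}. For the two-derivative vertex they found, in $D=5$, an acausality of the Velo-Zwanziger type~\cite{VZ} in a constant background. They discarded the three-derivative vertex because it gives second time derivatives. Two issues remain even for that system. The shift of the light cone turns out to be of \emph{second} order in the EM field, so quartic vertices compete with it. This matters, since for massive spin $\frac32$ terms nonlinear in a constant EM field do restore causality~\cite{PR}. Moreover, the second time derivatives can be removed by a field redefinition.

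Later work has constrained Abelian couplings of bosons. Hertzberg and Sandora~\cite{HS} found superluminality in large families of linearized-curvature couplings of spin 2. Using the time-delay criterion of~\cite{CEMZ}, Hinterbichler, Joyce and Rosen~\cite{HJR} excluded the cubic curvature couplings of integer higher spins in $D=4$, barring new states. They left open the couplings that begin at quartic order and the intermediate vertices of higher dimensions. Dispersion relations also disfavor very soft amplitudes~\cite{positivity} and light massive spin-$\frac32$ particles without gravity~\cite{BPRS}, given assumptions about the ultraviolet completion.

In this note we settle the question for all first-order spin-$\frac32$ equations in the background of free bosons: \emph{the only causal one with Abelian gauge invariance is the free equation}. The dimension $D\geq4$, the number of species, the spins and masses of the bosons, and the order of the coupling in these fields and their derivatives are all arbitrary. No ultraviolet assumption is made. The mechanism is that gauge invariance makes the direct effect of any coupling on the speed of propagation average to zero, while its second-order effect can on average only increase that speed.

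Section~\ref{sec:system} describes the general coupling and the EM examples. Section~\ref{sec:causality} proves the result. In Section~\ref{sec:EM} we solve the two-derivative EM vertex exactly and extend its exclusion to equations of any order. Section~\ref{sec:remarks} contains some extensions and states the limits of the analysis.

\section{\sc The System of Spin-3/2 and Bosonic Fields}\label{sec:system}

We start from the free Lagrangian\footnote{The metric is mostly positive and $\{\gamma^\mu,\gamma^\nu\}=2\eta^{\mu\nu}$, with $\gamma^0$ anti-Hermitian, $\gamma^i$ Hermitian and $\bar\psi=\psi^\dagger\gamma^0$. Antisymmetrization has unit weight. Indices $i,j,\dots$ are spatial, and $\Psi_{\mu\nu}=\partial_\mu\psi_\nu-\partial_\nu\psi_\mu$.}
\begin{equation}
\mathcal L_{\rm free}=-i\bar\psi_\mu\gamma^{\mu\nu\rho}\partial_\nu\psi_\rho+\mathcal L_B(\phi).
\end{equation}
The spinor index takes $N$ values and comprises any number of Dirac species.\footnote{Chiral fields are included by adding free partners of the opposite chirality. Majorana fields and couplings that violate fermion number are included by complexifying the linear field equation.} The symbol $\phi$ stands for finitely many real bosonic fields with linear, Poincar\'e-invariant equations of motion (EoM). As in~\cite{HR}, $\psi_\mu$ is a probe, so only the part of the action bilinear in it matters. We make three assumptions about this part.
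\begin{enumerate}
\item[(i)] It is real and local, and it is free at $\phi=0$. Its coefficients are functions of $\phi$ and finitely many derivatives of $\phi$, analytic near zero.
\item[(ii)] It is invariant under $\delta\psi_\mu=\partial_\mu\varepsilon$ whenever $\phi$ solves its EoMs.
\item[(iii)] The resulting EoMs contain at most first derivatives of $\psi_\mu$.
\end{enumerate}
Assumption (ii) allows the bosons to transform under $\varepsilon$. Parity is not assumed.

Write the EoMs as $E^\mu\equiv M^{\mu\nu\rho}\partial_\nu\psi_\rho+M'^{\mu\rho}\psi_\rho=0$. They must be solved by $\psi_\mu=\partial_\mu\varepsilon$, so $M'=0$ and $M$ is antisymmetric in its last two indices. The Noether identity $\partial_\mu E^\mu=0$ then makes $M$ antisymmetric in its first two indices, and conserved. On any bosonic solution we therefore have
\begin{equation}\label{general}
\mathcal L=-i\bar\psi_\mu M^{\mu\nu\rho}\partial_\nu\psi_\rho,\qquad
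M^{\mu\nu\rho}=M^{[\mu\nu\rho]},\qquad \partial_\mu M^{\mu\nu\rho}=0 .
\end{equation}
Reality makes the $N\times N$ matrices $\gamma^0M^{\mu\nu\rho}$ anti-Hermitian.

There are infinitely many such couplings. For any totally antisymmetric local function $C^{\mu\nu\rho\sigma}$ of the bosons, with $\gamma^0C$ Hermitian, the term $\bar\Psi_{\mu\nu}C^{\mu\nu\rho\sigma}\Psi_{\rho\sigma}$ adds $-4i\partial_\sigma C^{\sigma\mu\nu\rho}$ to $M$.

The class also contains both Abelian EM vertices of~\cite{HLGR},\footnote{The only other parity-preserving cubic vertex is a Pauli term. It deforms the gauge algebra and is obstructed in a local theory without further fields~\cite{HLGR}.}
\begin{equation}\label{cubic}
g_2\,\bar\Psi_{\mu\nu}\gamma^{\mu\nu\alpha\beta\lambda}\Psi_{\alpha\beta}A_\lambda
+g_3\,\bar\Psi_{\mu\alpha}\Psi^\alpha{}_\nu F^{\mu\nu},
\end{equation}
of which the first needs $D\geq5$. As written, the second violates (iii). However, the free EoMs are equivalent to $\gamma^\mu\Psi_{\mu\nu}=0$, and modulo these
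\begin{equation}
6\,\bar\Psi_{\mu\nu}\gamma^{[\mu\nu}F^{\rho\sigma]}\Psi_{\rho\sigma}
\approx-4\,\bar\Psi_{\mu\nu}\gamma^{\mu\rho}F^{\nu\sigma}\Psi_{\rho\sigma}
\approx-4\,\bar\Psi_{\mu\alpha}\Psi^\alpha{}_\nu F^{\mu\nu}.
\end{equation}
Up to a field redefinition, this cubic vertex is thus given by $C^{\mu\nu\rho\sigma}=-\frac32g_3\gamma^{[\mu\nu}F^{\rho\sigma]}$. On a Maxwell solution the two vertices then yield
\begin{equation}\label{MEM}
M^{\mu\nu\rho}=\gamma^{\mu\nu\rho}+2ig_2\,\gamma^{\mu\nu\rho\alpha\beta}F_{\alpha\beta}
+3ig_3\,\gamma^{\sigma[\mu}\partial_\sigma F^{\nu\rho]} .
\end{equation}

Let us return to the general case. We use backgrounds $a\phi$, where $a>0$ is a small amplitude and $\phi$ is a real, finite superposition of plane-wave solutions with real nonzero momenta. Expand
\begin{equation}\label{expansion}
M^{\mu\nu\rho}=\gamma^{\mu\nu\rho}+\sum_{n\geq1}a^nM_n^{\mu\nu\rho}(x).
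\end{equation}
We call the coupling \emph{trivial} if all the $M_n$ vanish for every such superposition.

Each $M_n$ is a finite sum of terms $m^{\mu\nu\rho}e^{ik\cdot x}$. Such a term is the value of a symmetric $n$-linear local expression on $n$ plane waves, with $k=k_1+\dots+k_n$. Since the amplitudes of the waves are arbitrary, conservation holds term by term:
\begin{equation}\label{transverse}
k_\mu m^{\mu\nu\rho}=0 .
\end{equation}

This condition has content even at $k=0$. In that case, act on the first wave alone with a Lorentz transformation $e^{\tau\omega}$. The total momentum becomes $\tau\,\omega k_1+O(\tau^2)$, and $m$ varies continuously. Dividing~\eqref{transverse} by $\tau$ and letting $\tau\to0$ gives $(\omega k_1)_\mu m^{\mu\nu\rho}=0$. The vectors $\omega k_1$ fill the hyperplane orthogonal to $k_1$. An antisymmetric tensor of rank three that is annihilated by a whole hyperplane vanishes. Hence
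\begin{equation}\label{zeromean}
m^{\mu\nu\rho}=0\quad\text{whenever}\quad k_1+\dots+k_n=0 .
\end{equation}
In particular, \emph{every $M_n$ has zero space-time average}.

\section{\sc Causality Analysis}\label{sec:causality}

We use the shock-wave criterion, as in~\cite{HR}, but do not fix a gauge. Across a surface with normal $\zeta_\mu$, a discontinuity $[\partial_\mu\psi_\nu]=\zeta_\mu\tilde\psi_\nu$ must obey $M^{\mu\nu\rho}\zeta_\nu\tilde\psi_\rho=0$. It appears in the gauge-invariant curvature unless $\tilde\psi_\mu=\zeta_\mu\varepsilon$. Dropping the tildes, we therefore consider the Hermitian form
\begin{equation}\label{form}
K_\zeta(\chi,\psi)=-\bar\chi_\mu M^{\mu\nu\rho}\zeta_\nu\psi_\rho
\end{equation}
on vector-spinors modulo $\zeta_\mu\varepsilon$. For $\zeta_0\neq0$ these are represented by their $(D-1)N$ spatial components. A background is \emph{acausal} if, at some point, $K_\zeta$ is degenerate for a time-like $\zeta$. We write $K^{(0)}$ and $K^{(n)}$ for the forms built from $\gamma^{\mu\nu\rho}$ and from $M_n^{\mu\nu\rho}$.

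Let us first find the signature of the free form. For $\zeta_\mu=(1,0,\dots,0)$ it equals $\psi_i^\dagger\psi_i-|\gamma^i\psi_i|^2$. It is nondegenerate, with exactly $N$ negative eigenvalues, carried by $\psi_i=\gamma_i\xi$.

Next take a null normal $\ell$ with $\ell_0>0$, and any real $k$ with $k\cdot\ell\neq0$. These span a Lorentzian plane; let $A,B$ label the directions transverse to it. Modulo $\ell$, a vector-spinor is the sum of $k_\mu\xi$ and a transverse part $\psi_A$, and
\begin{equation}\label{freenull}
K^{(0)}_\ell(\psi,\psi)=\bar\psi_A\slashed\ell\gamma^{AB}\psi_B-2\,{\rm Re}\left(\bar\xi\,\Gamma\gamma^B\psi_B\right),
\qquad \Gamma=\gamma^{\mu\nu}k_\mu\ell_\nu .
\end{equation}
The matrix $\Gamma$ is invertible, since $\Gamma^2=(k\cdot\ell)^2$. The $N$-dimensional subspace $\{k_\mu\xi\}$ is thus isotropic and is paired nondegenerately with the $\gamma$-trace. This gives at least $N$ negative eigenvalues. The orthogonal space of $\{k_\mu\xi\}$ is $\gamma^B\psi_B=0$, of codimension $N$. There the form reduces to $-\bar\psi_A\slashed\ell\psi_A$, which is non-negative and vanishes only for $\slashed\ell\psi_A=0$. So $K^{(0)}_\ell$ has exactly $N$ negative eigenvalues, and its kernel is the space of physical polarizations,
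\begin{equation}
P=\{\,\xi=0,\quad \gamma^A\psi_A=0,\quad \slashed\ell\psi_A=0\,\}.
\end{equation}
Being the kernel, $P$ does not depend on $k$. We have also shown that
\begin{equation}\label{positive}
k_\mu\gamma^{\mu\nu\rho}\ell_\nu\chi_\rho=0\quad\Longrightarrow\quad K^{(0)}_\ell(\chi,\chi)\geq0,
\end{equation}
with equality only if $\chi_\mu=k_\mu\xi$ modulo $P$.

Now take a nontrivial coupling, and let $j$ be the lowest order at which $M_j\neq0$ for some superposition. Suppose that, for every superposition $\phi$, the background $a\phi$ is causal along some sequence $a\to0$. We will derive a contradiction.

For small $a$, the form $K_\zeta$ at $\zeta_\mu=(1,0,\dots,0)$ still has $N$ negative eigenvalues. By causality no eigenvalue crosses zero as $\zeta$ moves inside the cone. On the boundary, $K_\ell$ then has at most $N$ negative eigenvalues. Choose a complement $Q$ of $P$ and split $K_\ell$ into blocks. For small $a$ the block $K_{QQ}$ is invertible and already has $N$ negative eigenvalues. Completing the square, we must have
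\begin{equation}\label{schur}
K_{PP}-K_{PQ}K_{QQ}^{-1}K_{QP}\geq0
\end{equation}
at every point. The first term is $O(a^j)$ and the second is $O(a^{2j})$.

At order $a^j$, Eq.~\eqref{schur} says that $K^{(j)}_\ell(\psi,\psi)\geq0$ for each constant $\psi\in P$. This function is a finite sum of plane waves, with zero average by~\eqref{zeromean}. Being non-negative, it vanishes identically. Thus $K_\ell^{(j)}$ vanishes on $P\times P$, which is the solvability condition for
\begin{equation}\label{chi}
\gamma^{\mu\nu\rho}\ell_\nu\chi_\rho(x)=M_j^{\mu\nu\rho}(x)\,\ell_\nu\psi_\rho .
\end{equation}
The solution $\chi$ is unique modulo $P$. The same averaging argument removes in turn the terms of~\eqref{schur} of orders $a^{j+1},\dots,a^{2j-1}$. At order $a^{2j}$ there remains
\begin{equation}\label{second}
K^{(2j)}_\ell(\psi,\psi)-K^{(0)}_\ell(\chi,\chi)\geq0 .
\end{equation}

The second term has no definite sign at a given point, but its average does.\footnote{Testing the sign of a quadratic form only on the Fourier modes allowed by a differential constraint is the idea behind compensated compactness~\cite{Tartar}.} Write $M_j=\sum_km_ke^{ik\cdot x}$ and $\chi=\sum_k\chi_ke^{ik\cdot x}$, with the sums over distinct nonzero momenta. Let $\ell$ be orthogonal to none of them. By~\eqref{transverse} and~\eqref{chi}, each $\chi_k$ satisfies the hypothesis of~\eqref{positive}, so $K_\ell^{(0)}(\chi_k,\chi_k)\geq0$. On the other hand, averaging~\eqref{second} and using~\eqref{zeromean} gives
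\begin{equation}
\sum_kK^{(0)}_\ell(\chi_k,\chi_k)\leq0 .
\end{equation}
Every term therefore vanishes, and we may take $\chi_{k\,\mu}=k_\mu\xi_k$. That is, for each $\psi\in P$,
\begin{equation}\label{nocoupling}
m_k^{\mu\nu\rho}\ell_\nu\psi_\rho=\gamma^{\mu\nu\rho}\ell_\nu k_\rho\,\xi_k .
\end{equation}
The left-hand side of~\eqref{second} now has zero average, so it too vanishes identically:
\begin{equation}\label{equality}
K^{(2j)}_\ell(\psi,\psi)=K^{(0)}_\ell(\chi,\chi)\qquad\text{at every point.}
\end{equation}

To analyze~\eqref{nocoupling}, fix $k$ and choose a generic Lorentzian four-plane $U$ containing it. By~\eqref{transverse}, the components of $m_k$ along $U$ have the form
\begin{equation}\label{slice}
m_k^{\mu\nu\rho}\big|_U=\epsilon^{\mu\nu\rho\sigma}k_\sigma\,c ,
\end{equation}
where $\epsilon$ is the Levi-Civita tensor of $U$ and $c$ is an $N\times N$ matrix. Take a generic null $\ell\in U$. Let $u,v\in U$ be orthonormal and orthogonal to $k$ and $\ell$, and set $e=u+iv$. Then
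\begin{equation}\label{helicity}
\psi_\mu=e_\mu\lambda,\qquad \slashed\ell\lambda=\slashed e\lambda=0,
\end{equation}
belongs to $P$. Contracting~\eqref{nocoupling} with $e^*_\mu$ shows that $c\lambda$ lies in the image of $\gamma^\mu e^*_\mu$. Hence $\bar\theta c\lambda=0$ whenever $\slashed e\theta=0$. If $\lambda'$ obeys the same conditions as $\lambda$, both $\theta=\lambda'$ and $\theta=\slashed k\lambda'$ qualify, so that
\begin{equation}\label{two}
\bar\lambda'c\lambda=0,\qquad \bar\lambda'\slashed kc\lambda=0 .
\end{equation}

Under the Clifford algebra of $U$ the spinor space is $\mathbb C^4\otimes\mathbb C^{N/4}$; let $\gamma_5$ be the chirality matrix of $U$. The solutions of~\eqref{helicity} are $\lambda=o\otimes w$, where $w$ is arbitrary and $o$ is a Weyl spinor annihilated by $\slashed\ell$. The chirality of $o$ is reversed by $v\to-v$. As $\ell$ varies, $o$ runs over a dense set of Weyl spinors of either chirality.

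A sesquilinear form that vanishes on the diagonal is zero, and the Dirac adjoint pairs opposite chiralities. Eqs.~\eqref{two} therefore say that $c$ and $\slashed kc$ both commute with $\gamma_5$. Since $\slashed k$ anticommutes with $\gamma_5$, we get $\slashed kc=0$. The triples of vectors that span such a $U$ together with $k$ form a nonempty open set, and so
\begin{equation}\label{dirac}
\slashed k\,m_k^{\mu\nu\rho}=0
\end{equation}
for all components. In particular $m_k=0$ unless $k^2=0$.

This already excludes $j\geq2$. Indeed, pick $j$ plane waves on which the multilinear expression behind $M_j$ is nonzero. It stays nonzero under small independent Lorentz transformations of the waves. We use these to make $k=k_1+\dots+k_j$ non-null, and different from every other sum of $j$ momenta drawn from $\pm k_1,\dots,\pm k_j$. The superposition of these waves and their complex conjugates then has $m_k\neq0$ with $k^2\neq0$. A single wave likewise excludes $j=1$ with a non-null momentum.

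There remains the case $j=1$, with $m_k\neq0$ for a wave of null momentum $k$. Here~\eqref{dirac} has nonzero solutions. The $g_3$ term of~\eqref{MEM} is one, since on a plane wave it is proportional to $\slashed k\gamma^{[\mu}F^{\nu\rho]}$. We rule them all out by crossing two waves.

Choose $U$ with $c\neq0$. The spinors~\eqref{helicity} span the spinor space, so we can choose $\ell$, $e$ and $\lambda$ with $c\lambda\neq0$. Then $\xi_k\neq0$. We keep this $\ell$ and $\psi$ fixed. Multiplying a transverse component of~\eqref{nocoupling} by $\slashed k$, and using~\eqref{dirac} and $\slashed k\slashed\ell\slashed k=2(k\cdot\ell)\slashed k$, we find
\begin{equation}\label{xi}
\slashed k\,\xi_k=0 .
\end{equation}
Now add to the real wave its image under a small null rotation about $\ell$, with momentum
\begin{equation}
k'=k+\tau u-\frac{\tau^2}{2k\cdot\ell}\,\ell,\qquad k'^2=0,\qquad k'\cdot\ell=k\cdot\ell,\qquad k\cdot k'=-\tfrac12\tau^2 .
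\end{equation}
In this background~\eqref{nocoupling} and~\eqref{xi} hold for all four momenta $\pm k,\pm k'$. Eq.~\eqref{nocoupling} determines $\xi_{\pm k'}$ uniquely, and shows that they tend to $\xi_{\pm k}$ as $\tau\to0$.

Consider the coefficient of $e^{i(k-k')\cdot x}$ in~\eqref{equality}. On the left, a Fourier component of $M_2$ is contracted with $e^*\wedge\ell\wedge e$, which is proportional to $(k-k')\wedge\ell\wedge v$. By~\eqref{transverse} the result is zero, whatever the quartic vertex may be. On the right, we use~\eqref{xi} and the identity $\gamma^{\mu\nu\rho}=\gamma^\mu\gamma^\nu\gamma^\rho-\eta^{\mu\nu}\gamma^\rho+\eta^{\mu\rho}\gamma^\nu-\eta^{\nu\rho}\gamma^\mu$. This gives
\begin{equation}
0=K_\ell^{(0)}(\chi_{k'},\chi_k)+K^{(0)}_\ell(\chi_{-k},\chi_{-k'})
=\tfrac12\tau^2\left[\bar\xi_{k'}\slashed\ell\,\xi_k+\bar\xi_{-k}\slashed\ell\,\xi_{-k'}\right].
\end{equation}
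As $\tau\to0$ the bracket tends to $\bar\xi_k\slashed\ell\xi_k+\bar\xi_{-k}\slashed\ell\xi_{-k}$. Both terms are non-positive, so $\slashed\ell\xi_k=0$. Together with~\eqref{xi} and $k\cdot\ell\neq0$, this forces $\xi_k=0$, which is the desired contradiction. We have proved the following.

\begin{quote}
\emph{Let $D\geq4$. For every nontrivial coupling that satisfies (i)--(iii), there is a finite superposition $\phi$ of plane-wave solutions such that the background $a\phi$ is acausal for all sufficiently small $a>0$.}
\end{quote}

For the EM system this gives $g_2=g_3=0$ in any causal theory satisfying (i)--(iii), whichever higher-order vertices accompany the cubic ones. Those vertices must themselves vanish on the Maxwell shell.

\section{\sc Constant Fields and Higher Derivatives}\label{sec:EM}

For the two-derivative EM vertex we can dispense with assumption (iii). We first need its characteristic cones. Take one Dirac field in $D\geq5$, set $g=g_2\neq0$, and let $F$ be constant.

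In the rest frame of a unit time-like $\zeta$, only the magnetic field enters~\eqref{form}. Bring it to block form, with $4gF_{2r-1,2r}=b_r$ in the $r$-th coordinate plane. In covariant terms,
\begin{equation}\label{magnetic}
\sum_rb_r^2=16g^2\left[\tfrac12F_{\mu\nu}F^{\mu\nu}-\frac{(F\zeta)^2}{\zeta^2}\right],\qquad (F\zeta)_\mu=F_{\mu\nu}\zeta^\nu .
\end{equation}
The matrices $\beta_r=ib_r\gamma^{2r-1,2r}$ commute, and have eigenvalues $\pm b_r$ with independent signs. The substitution $\psi_i=\gamma_i\chi_i$ (no sum) removes all other Dirac matrices:
\begin{equation}\label{reduced}
K_\zeta=-\sum_{i\neq j}\chi_i^\dagger\Big(1+{\sum_r}'\beta_r\Big)\chi_j ,
\end{equation}
where the prime omits the planes that contain $i$ or $j$.

The configuration $\chi_{2s-1}=-\chi_{2s}$ decouples, with eigenvalue $1+\sum_{r\neq s}\beta_r$. So $K_\zeta$ is degenerate when the sum of all the $|b_r|$ but the smallest equals one. If $F\neq0$, then $(F\ell)^2>0$ for generic null $\ell$, and by~\eqref{magnetic} this sum is unbounded on the time-like cone. By continuity, \emph{every nonzero constant field with $\sum_r|b_r|<1$ in some frame is acausal}.

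If $F$ has rank two, only $\beta_1=\pm b$ is present and we can give the full determinant. The matrix in~\eqref{reduced} has the eigenvalue $1$ on $\chi_1=-\chi_2$. It has the eigenvalue $1+\beta_1$ on the $D-4$ combinations of $\chi_3,\dots,\chi_{D-1}$ with zero sum. The remaining block is
\begin{equation}
-\begin{pmatrix}1&\sqrt{2(D-3)}\\ \sqrt{2(D-3)}&(D-4)(1+\beta_1)\end{pmatrix},
\end{equation}
with determinant $(D-4)\beta_1-(D-2)$. Each sign of $\beta_1$ occurs $N/2$ times. Restoring the norm of $\zeta$ multiplies the full determinant by $|\zeta^2|^{(D-1)N/2}$. Passing to the spatial components of a general frame multiplies it by $(\zeta_0^2/|\zeta^2|)^N$. Up to a nonzero constant we obtain the polynomial identity
\begin{equation}\label{det}
\det K_\zeta=\zeta_0^{2N}\,\mathcal Q_1^{(D-4)N/2}\,\mathcal Q_\kappa^{N/2},\qquad \kappa=\frac{D-4}{D-2},
\end{equation}
where, for $y=1$ or $\kappa$,
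\begin{equation}
\mathcal Q_y=\left(1-8y^2g^2F_{\mu\nu}F^{\mu\nu}\right)\zeta^2+16y^2g^2(F\zeta)^2 .
\end{equation}

These two cones account for all $(D-3)N$ physical modes, and in a weak field both are superluminal. In a pure magnetic field $B$, waves moving in the plane of the field have speed $(1-16y^2g^2B^2)^{-1/2}$. The critical value $16g^2B^2=1$ of~\cite{HR} is where the larger speed diverges. The second cone has a polarization with $\gamma^i\psi_i\neq0$ and does not appear in that analysis.

We will need the null field
\begin{equation}\label{nullfield}
F_{\mu\nu}=f\,(p_\mu q_\nu-p_\nu q_\mu),\qquad p_\mu=(1,-1,0,\dots,0),\qquad q_\mu=(0,0,1,0,\dots,0).
\end{equation}
For $\zeta_\mu=(z,1,0,\dots,0)$ and small $f\neq0$, the factor $\mathcal Q_1$ vanishes at
\begin{equation}\label{speed}
z=z_*\equiv\frac{1+16g^2f^2}{1-16g^2f^2}>1 .
\end{equation}

Now modify the spin-$\frac32$ action by arbitrary terms that are of higher order in $F$, or have more derivatives, or both. We keep assumption (ii), and take the coefficients to be analytic in $F$ and its derivatives. The series of derivatives may be infinite, provided that in a weak constant field the momentum-space kinetic matrix is analytic at zero momentum. This allows for terms generated by integrating out massive fields that are inert under $\varepsilon$.

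By gauge invariance the EoMs have the form
\begin{equation}
E^\mu=\tfrac12W^{\mu\nu\rho}\Psi_{\nu\rho}+\text{terms with derivatives of }\Psi .
\end{equation}
Evaluating $\partial_\mu E^\mu=0$ on a field with constant $\Psi$ gives $\partial_\mu W^{\mu\nu\rho}=0$. Let $M(F)$ be the part of $W$ without derivatives of $F$. It is totally antisymmetric, by the Noether identity in a constant background. It is also conserved by itself on Maxwell solutions, because the rescaling $F(x)\to F(sx)$ separates terms with different numbers of derivatives.

The derivation of~\eqref{zeromean} therefore applies to $M(F)$. For any $n\geq2$, take $n$ Maxwell waves with the same polarization tensor~\eqref{nullfield} and with momenta $s_1p,\dots,s_np$, where the $s_i$ are nonzero and sum to zero. Eq.~\eqref{zeromean} says that the term of order $F^n$ in $M(F)$ vanishes on~\eqref{nullfield}. In this constant background, the first-order part of the EoMs is thus \emph{exactly} that of the cubic theory.

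Let $\mathcal D(\zeta)$ be the spatial block of the full kinetic matrix, acting on waves $e^{i\zeta\cdot x}$. For $\zeta_\mu=s\,(z,1,0,\dots,0)$ and complex $s\to0$, the function $s^{-(D-1)N}\det\mathcal D$ tends to a nonzero multiple of the polynomial~\eqref{det}, locally uniformly in $z$. By Hurwitz's theorem it has zeros $z(s)\to z_*$. For real $s$ these are long waves whose limiting speed is~\eqref{speed}. For imaginary $s$ they are solutions, not pure gauge, for which ${\rm Im}\,\zeta$ is time-like, with either orientation.

The latter solutions violate the standard analyticity condition for causal and stable propagation~\cite{tube}. Suppose that the response to conserved sources were given by a tempered kernel supported in the future light cone. Its Fourier-Laplace transform would be analytic when ${\rm Im}\,\zeta$ lies in one half of the time-like cone. There it would solve the EoMs for every source with $\zeta_\mu J^\mu=0$. The spatial components of such a source are arbitrary, so $\mathcal D(\zeta)$ would be invertible, contrary to what we have found. We conclude:

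\begin{quote}
\emph{If $D\geq5$ and $g_2\neq0$, no completion of the above kind has a tempered retarded response supported in the light cone, in any sufficiently weak nonzero constant null field.}
\end{quote}

\section{\sc Remarks}\label{sec:remarks}

Gauge invariance and causality were shown in~\cite{HR} to be independent requirements. We have found that, for first-order spin-$\frac32$ equations with Abelian gauge invariance, they are compatible only in the free theory. The proof can be seen as a classical counterpart of the positivity arguments against very soft amplitudes~\cite{positivity}. Eq.~\eqref{zeromean} plays the role of a vanishing forward contact term, and Eq.~\eqref{positive} that of the optical theorem.

Adding spin-$\frac12$ probes $\sigma$ does not help, if they are inert under $\varepsilon$, have standard kinetic terms and keep the EoMs of first order. Their free form $-\bar\sigma\slashed\zeta\sigma$ is positive for time-like $\zeta$ with $\zeta_0>0$. Causality thus still allows at most $N$ negative eigenvalues for the total form at a null normal, and hence for its spin-$\frac32$ block. Section~\ref{sec:causality} used nothing more, so $M^{\mu\nu\rho}=\gamma^{\mu\nu\rho}$. A polarization in $P$ is then orthogonal to the whole spin-$\frac32$ sector. If it had a nonzero product with some $\sigma$, there would be one more negative eigenvalue. Any mixing $\bar\sigma X^{\mu\nu}(\phi)\Psi_{\mu\nu}$ must therefore vanish on free spin-$\frac32$ waves. A related inconsistency of one such mixing, for a massive field, was reported in~\cite{BMB}.

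For half-integer spins $s\geq\frac52$ the analogous rigidity is immediate. All local gauge invariants are built from the Fang-Fronsdal tensor, the curvature and their derivatives~\cite{HLGR}, and the curvature has at least two derivatives. A first-order equation with undeformed gauge symmetry is then a matrix times the Fang-Fronsdal tensor, so in weak fields it is equivalent to the free one. Spin $\frac32$ is the one case in which causality has to decide.

The analysis has limits. The bosonic backgrounds are free, and the probe approximation does not test terms with four or more fermions. The characteristic criterion refers to the equation as it stands and to the Minkowski light cone. It is not invariant under field redefinitions with derivatives, and Section~\ref{sec:causality} does not claim a time advance that can be resolved below a given cutoff. The effect in Section~\ref{sec:EM} is stronger in this respect, since it persists at arbitrarily low frequency. We have not shown that the $g_3$ vertex is likewise beyond repair by higher-derivative terms. Constant fields cannot detect its first-order form~\eqref{MEM}, so a different argument would be needed.

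Supergravity escapes our result by violating assumption (ii). Its gauge transformation contains the spin connection, and the light cone itself responds to the background. Among first-order equations, a causal interacting theory in the setting considered here must deform the gauge transformation of the spin-$\frac32$ field.

\end{document}
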